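\documentclass[11pt,a4paper]{amsart}
\usepackage[text={150mm,225mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\ee}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\rr}{\mathrm r}
\newcommand{\uu}{\mathrm u}
\newcommand{\sing}{\mathrm s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\esd}{ESD}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{Rank}

\begin{document}

\title[Singular spectral measures]{Stationary Gaussian matrices with singular spectral measures}
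\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric random matrices built from a stationary Gaussian process on $\Z^2$ are studied when the spectral measure has a continuous singular component. The limiting spectral distribution is shown to exist unless the spectral measure has a part with absolutely continuous marginals on a purely unrectifiable set of finite length, and its moments are computed. Mass on curves produces laws of unbounded support, among them the Toeplitz and Hankel laws. As a consequence, the limit exists for every stationary Gaussian field on the plane with continuous covariance, sampled on almost any lattice. Some condition is needed: for a generic process with i.i.d.\ rows and columns there is no limit. For bounded marginals, the geometric condition is necessary and sufficient for a frequency-by-frequency form of the convergence.
\end{abstract}

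\maketitle

\section{Introduction}

The memory of a stationary Gaussian process is encoded in its spectral measure, and different functionals of the process respond to different features of that measure. The functional considered here is the spectrum of a large matrix. Let $(X_{j,k}:j,k\in\Z)$ be a real stationary Gaussian process with mean zero, and put
\[
 H_N(j,k):=N^{-1/2}(X_{j,k}+X_{k,j}),\qquad 1\le j,k\le N .
\]
The empirical spectral distribution $\esd(B)$ of an $N\times N$ Hermitian matrix $B$ gives mass $1/N$ to each eigenvalue. We write $\mu_N:=\esd(H_N)$, and call its limit, if there is one, the limiting spectral distribution (LSD).

Chakrabarty, Hazra and Sarkar \cite[Theorem 2.1]{CHS} proved that if the spectral measure has no continuous singular component, then $\mu_N$ converges in probability to a law $\mu_f$ that depends only on the spectral density $f$. They left open the role of the continuous singular component, which is the subject of this paper. We show that the LSD exists under a much weaker, geometric assumption, that new limit laws appear, and that the LSD can fail to exist if no assumption is made.

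The results are stated in Section \ref{sec:results}. Subsection \ref{sub:esd} contains the main one, Theorem \ref{t:main}, and an exact criterion for the conclusion of \cite{CHS}. Subsection \ref{sub:sharp} is about the necessity of the assumption, and Subsection \ref{sub:lrd} about long range dependence. In Section \ref{sec:ex} we deduce that no assumption on the spectral measure is needed for a field on $\R^2$ sampled on a typical lattice, and give examples. The proofs are in Section \ref{sec:proofs}.

Matrices with summable or finite range correlations were studied in \cite{KP,AZ}, and functions of i.i.d.\ fields in \cite{BMP}. Peligrad and Peligrad \cite{PP} proved almost sure convergence for an arbitrary spectral density, and described $\mu_f$ by a quadratic equation for its Stieltjes transform. Non-stationary correlations are allowed in \cite{EKS,BBvH}. In all these works only non-crossing pairings survive in the limit. Crossing pairings do survive for the Toeplitz and Hankel matrices of Bryc, Dembo and Jiang \cite{BDJ} and Hammond and Miller \cite{HM}, and for the interpolation between Toeplitz and Wigner matrices in \cite{FL}. These correspond to Lebesgue measure on one particular line. The volumes in our moment formula generalize those of \cite{BDJ,HM} to any countable family of curves. Passing to the Fourier basis is a standard device, see \cite{HLN,AEK}, and our use of the rank and Hoffman--Wielandt inequalities follows \cite{CHS}. That a continuous singular component can destroy a limit has been observed for a different functional, the persistence probability, in \cite{FFM}.

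\section{The results}\label{sec:results}

Let $\T:=\R/\Z$ and $\ee(t):=e^{2\pi it}$. For $x\in\T$, $|x|$ is the distance to $0$. The spectral measure is the finite even measure $\nu$ on $\T^2$ with
\[
 R(j,k):=\E(X_{0,0}X_{j,k})=\int \ee(jx+ky)\,\nu(dx,dy).
\]
Its absolutely continuous, continuous singular and discrete components are $\nu_{ac}$, $\nu_{cs}$ and $\nu_d$. We shall use a different decomposition.

Choose a Lebesgue null Borel set $Z=-Z\subset\T$ that carries the singular parts of both marginals of $\nu$, and let $\nu^\circ$ be the restriction of $\nu$ to $Z^c\times Z^c$. This is the largest measure below $\nu$ with absolutely continuous marginals. Let $\nu_\rr$ be the restriction of $\nu^\circ$ to a countable union of $C^1$ curves of largest possible $\nu^\circ$-measure. Then
\[
 \nu=\nu_\sing+\nu_\rr+\nu_\uu,\qquad \nu_\sing:=\nu-\nu^\circ,\quad \nu_\uu:=\nu^\circ-\nu_\rr ,
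\]
and $\nu_\uu$ vanishes on every $C^1$ curve. The three parts are even and do not depend on the choices made. Note that $\nu_d\le\nu_\sing$ and $\nu_{ac}\le\nu_\uu$.

Nothing will be assumed about $\nu_\sing$ and $\nu_\rr$. With $B(p,\delta)$ the closed disc of radius $\delta$ about $p$, the \textbf{assumption} is that
\begin{equation}\label{A}\tag{A}
 \delta^{-1}\nu_\uu(B(p,\delta))\to0\quad\text{in $\nu_\uu$-measure, as }\delta\downarrow0 .
\end{equation}
We write (A$^*$) for the stronger condition that the convergence holds $\nu_\uu$-almost everywhere. Both hold if $\nu_{cs}=0$. The following proposition shows how little they exclude. Length means one-dimensional Hausdorff measure, and a set is \emph{purely unrectifiable} if it meets every $C^1$ curve in length zero.

\begin{prop}\label{p:geom}
Condition {\rm(A$^*$)} holds if and only if $\nu^\circ$ vanishes on every purely unrectifiable Borel set of finite length. It holds whenever, for $\nu$-almost every $p$, the ratio $\delta^{-1}\nu(B(p,\delta))$ either converges or is unbounded as $\delta\downarrow0$.
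\end{prop}

\subsection{The empirical spectral distribution}\label{sub:esd}

We first define the limiting moments. Let $\sigma$ be the sum of the images of $\nu^\circ$ under $(x,y)\mapsto(x,-y)$ and $(x,y)\mapsto(-y,x)$, and define $\sigma_\rr,\sigma_\uu$ from $\nu_\rr,\nu_\uu$ in the same way. These measures are even and symmetric in the two coordinates. Write
\[
 \sigma(dx,dy)=dx\,K(x,dy),\qquad h(x):=K(x,\T).
\]
Thus $h$ is the sum of the two marginal densities of $\nu^\circ$; we take it to be even. For $\sigma_\rr$-almost every $p$, let $c(p)$ be the slope at $p$ of the curve on which $p$ lies. It is well defined, finite and non-zero; see \eqref{e:graphs}. For $\sigma_\uu$-almost every $p$, put $c(p):=0$.

A \emph{diagram} $\pi$ of order $m$ is a partition of $\{1,\dots,2m\}$ into pairs $(l,r)$, $l<r$, each marked either \emph{straight} or \emph{twisted}. Given $x_0\in\T$, build $x_1,\dots,x_{2m}$ from left to right. At the left element $l$ of a pair, draw $x_l$ from $K(x_{l-1},\cdot)$ and put $c_l:=c(x_{l-1},x_l)$. At its right element, put $x_r:=x_{l-1}$ if the pair is straight and $x_r:=-x_l$ if it is twisted. The outcome is \emph{admissible} if
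\begin{enumerate}
\item[(i)] $x_{2m}=x_0$;
\item[(ii)] $x_{r-1}=x_l$ for straight pairs, and $x_{r-1}=-x_{l-1}$ for twisted pairs;
\item[(iii)] every pair with $c_l=0$ is straight and is crossed by no other pair.
\end{enumerate}
Attach to each pair a linear equation in real unknowns $t_0,\dots,t_{2m}$:
\begin{equation}\label{e:lin}
 t_{l-1}-c_lt_l=\begin{cases}t_r-c_lt_{r-1},&(l,r)\text{ straight},\\ t_{r-1}-c_lt_r,&(l,r)\text{ twisted}.\end{cases}
\end{equation}
This triangular system expresses the $m$ unknowns $t_{l-1}$ in terms of the other $m+1$. Let $V_\pi(c)$ be the volume of the set of values of the latter in $[0,1]^{m+1}$ for which the former also lie in $[0,1]$. Since constants solve \eqref{e:lin}, we have $0<V_\pi(c)\le1$. Define
\begin{equation}\label{e:beta}
 \beta_{2m}(x_0):=\sum_\pi\int\mathbf 1(\text{admissible})\,V_\pi(c)\prod_{(l,r)\in\pi}K(x_{l-1},dx_l),
\end{equation}
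the sum being over the $2^m(2m-1)!!$ diagrams of order $m$, and
\[
 \beta_{2m}:=\int_\T\beta_{2m}(x)\,dx\in[0,\infty].
\]
The last quantity does not depend on the versions of $K$ and $c$, because the marginals of $\sigma$ are absolutely continuous.

\begin{theorem}\label{t:main}
Assume \eqref{A}. There is a deterministic symmetric probability measure $\mu_\nu$, depending only on $\nu^\circ$, such that $\mu_N\to\mu_\nu$ weakly almost surely. For every $m\ge1$,
\begin{equation}\label{e:mom}
 \int\lambda^{2m}\mu_\nu(d\lambda)=\beta_{2m}.
\end{equation}
If $h$ is bounded, these moments determine $\mu_\nu$. In general, $\mu_\nu$ is the weak limit of $\mu_{\nu_n}$, where $\nu_n$ is the restriction of $\nu^\circ$ to $\{h\le n\}^2$.
\end{theorem}

\begin{remark}\label{r:nc}
For a non-crossing diagram with all pairs straight, induction from the innermost pairs shows that every outcome is admissible and that \eqref{e:lin} reduces to $t_{l-1}=t_r$. Hence $V_\pi=1$. If $\nu_\rr=0$, only these diagrams contribute, and for absolutely continuous $\nu$ one recovers the moment formula of \cite{CHS}.
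\end{remark}

The next result needs no assumption. It says exactly when the conclusion of \cite[Theorem 2.1]{CHS} holds. In our notation, $\mu_f=\mu_{\nu_{ac}}$.

\begin{theorem}\label{t:var}
Let $\nu$ be arbitrary. Almost surely, $(\mu_N)$ is tight, its set of limit points is a deterministic set, and every limit point $\mu$ satisfies
\[
 \int\lambda^2\mu(d\lambda)=2\nu^\circ(\T^2)+2\nu^\circ(\{x=y\}).
\]
If $\nu_{cs}$ is carried by $(A\times\T)\cup(\T\times A)$ for some Lebesgue null set $A$, then $\mu_N\to\mu_f$ almost surely. Otherwise $\mu_f$ is not even a limit point.
\end{theorem}

The tails of $\mu_\nu$ can also be read off from $\nu$.

\begin{theorem}\label{t:supp}
Assume \eqref{A}. The $(2m)$-th moment of $\mu_\nu$ is finite if and only if $h\in L^m$. The support of $\mu_\nu$ is compact if and only if $h\in L^\infty$ and $\nu_\rr=0$.
\end{theorem}

\subsection{Necessity of the assumption}\label{sub:sharp}

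One might hope that the LSD exists for every $\nu$. It does not. Let $\mathcal U$ be the set of even probability measures on $\T^2$ both of whose marginals are Lebesgue measure. It is compact and metrizable in the weak topology. Its elements are the spectral measures of the processes in which each row and each column is an i.i.d.\ $N(0,1)$ sequence.

\begin{theorem}\label{t:generic}
For all $\nu$ in a dense $G_\delta$ subset of $\mathcal U$, there are two deterministic subsequences along which $\mu_N$ converges almost surely to different deterministic limits.
\end{theorem}

Each of \eqref{A} and (A$^*$) is in fact equivalent to a convergence statement. For $x\in\T$ let
\[
 u_x:=N^{-1/2}(\ee(jx))_{1\le j\le N}\in\mathbb C^N .
\]
A \emph{wave packet} with frequencies $x_1,\dots,x_n$ is a sequence of vectors $v=v_N=\sum_{i=1}^n\gamma_iu_{x_i+s_i/N}$, with $\gamma_i\in\mathbb C$ and $s_i\in\R$ fixed. The \emph{local spectral distribution} $\mu_{N,v}$ is the random finite measure given by $\int\varphi\,d\mu_{N,v}=v^*\varphi(H_N)v$. It resolves the ESD by frequency, since $\mu_N=\int_\T\mu_{N,u_x}\,dx$.

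\begin{theorem}\label{t:iff}
Suppose that both marginals of $\nu$ have bounded densities.
\begin{enumerate}
\item $\mu_N$ converges in probability to a law satisfying \eqref{e:mom} if and only if \eqref{A} holds.
\item The following are equivalent.
\begin{enumerate}
\item There is a Lebesgue null set $A\subset\T$ such that $\mu_{N,v}$ converges in distribution for every wave packet $v$ with frequencies outside $A$.
\item $\nu$ vanishes on every purely unrectifiable Borel set of finite length.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For an individual $\nu$ that violates \eqref{A}, we do not decide whether $\mu_N$ converges to some other law.
\end{remark}

\subsection{Long range dependence}\label{sub:lrd}

In \cite{CHS} a process is called short range dependent if $\nu=\nu_{ac}$, and long range dependent if $\nu=\nu_d$. The results above suggest enlarging both classes and adding a third. By Theorem \ref{t:var}, the LSD is $\delta_0$, as it is for a constant process, exactly when $\nu=\nu_\sing$. If $\nu=\nu_\uu$ and \eqref{A} holds, then only non-crossing pairings contribute, as for i.i.d.\ entries. Measures on curves lie between the two. For $\nu=\nu_\rr$ the scaling is that of the i.i.d.\ case, but the LSD always has unbounded support.

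\section{A corollary and examples}\label{sec:ex}

Purely unrectifiable sets of finite length have null projections in almost all directions. This leads to a result with no assumption on the spectral measure.

\begin{corollary}
Let $\xi$ be a mean zero stationary Gaussian field on $\R^2$ with continuous covariance. There is a null set of directions such that, for every basis $(v,w)$ of $\R^2$ with the direction of $v$ outside this set, the conclusion of Theorem \ref{t:main} holds for $X_{j,k}:=\xi(jv+kw)$. If $\xi$ is isotropic, it holds for every basis.
\end{corollary}

\begin{proof}
Let $\varrho$ be the spectral measure of $\xi$. Then $\nu$ is the image of $\varrho$ under $\Psi(p):=(p\cdot v,p\cdot w)\bmod\Z^2$. Among countable unions of purely unrectifiable Borel sets of finite length, choose one, $U$, of largest $\varrho$-measure. By Besicovitch's theorem (Fact \ref{f:gmt}(4) below), for $v$ outside a null set of directions, $\Psi(U)\subset A\times\T$ with $A$ a null Borel set.

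Let $F\subset\T^2$ be a purely unrectifiable Borel set of finite length. Then $\Psi^{-1}(F\setminus(A\times\T))$ is a countable union of such sets and is disjoint from $U$, so it is $\varrho$-null. Hence $\nu^\circ(F)\le\nu^\circ(A\times\T)=0$, and Proposition \ref{p:geom} applies. If $\xi$ is isotropic, rotating the basis does not change $\nu$.
\end{proof}

\begin{example}
Let $(G_j)$ be i.i.d.\ $N(0,1)$. For $X_{j,k}=G_{j-k}$ we have $K(x,\cdot)=2\delta_x$ and $c=1$. Only straight pairs are admissible, and the $V_\pi$ are the Toeplitz volumes of \cite{BDJ,HM}. For instance, $\beta_4=4(1+1+2/3)$. The Hankel case $X_{j,k}=G_{j+k}$ has $K(x,\cdot)=2\delta_{-x}$ and $c=-1$.
\end{example}

\begin{example}
The random plane wave has $R(j,k)=J_0(2\pi a\sqrt{j^2+k^2})$. For $0<a<1/2$, $\nu$ is uniform on the circle of radius $a$. Thus $\nu=\nu_\rr$, and $h(x)=2\pi^{-1}(a^2-x^2)^{-1/2}$ for $|x|<a$. Although $f=0$, the LSD exists and has variance $2$. Its fourth moment is infinite.
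\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Proposition \ref{p:geom} and Theorems \ref{t:main}--\ref{t:supp}}

Here is the plan. Concentration and truncation reduce the problem to expected moments and bounded marginals. Wick's formula in the Fourier basis then gives integrals of products of Dirichlet kernels, which localize at scale $1/N$. At this scale a curve can be replaced by its tangent, and this produces the volumes $V_\pi$. Assumption \eqref{A} is used only to discard the terms that violate (iii).

We need four results from geometric measure theory. They are contained in Theorems 6.9, 2.12, 17.8 and 18.1 of \cite{Mattila}, respectively. The third is a case of Preiss's theorem \cite{Preiss}, and the fourth is due to Besicovitch.

\begin{fact}\label{f:gmt}
Let $\rho$ be a finite Borel measure on the plane, and let $\theta(p):=\limsup_{\delta\downarrow0}\delta^{-1}\rho(B(p,\delta))$.
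\begin{enumerate}
\item The set $\{\theta>0\}$ has $\sigma$-finite length, $\{\theta=\infty\}$ has length zero, and every subset of $\{\theta=0\}$ of finite length is $\rho$-null.
\item If $\rho'\le\rho$, then $\rho(B(p,\delta))/\rho'(B(p,\delta))$ has a limit in $[1,\infty)$ for $\rho'$-almost every $p$.
\item If $\delta^{-1}\rho(B(p,\delta))$ has a limit in $(0,\infty)$ for $\rho$-almost every $p$, then $\rho$ is carried by countably many $C^1$ curves.
\item A purely unrectifiable Borel set of finite length has a null orthogonal projection on almost every line through the origin.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Proposition \ref{p:geom}]
By Fact \ref{f:gmt}(1), (A$^*$) holds if and only if $\nu_\uu$ vanishes on all Borel sets of finite length. Removing from such a set countably many $C^1$ curves that cover as much of its length as possible leaves a purely unrectifiable set. So it suffices to test $\nu_\uu$ on purely unrectifiable sets. On these $\nu_\uu=\nu^\circ$, because sets of length zero have null projections and are therefore $\nu^\circ$-null. This proves the first claim.

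Under the hypothesis of the second claim, parts (1) and (2) show that $\delta^{-1}\nu_\uu(B(p,\delta))$ has a finite limit $\nu_\uu$-almost everywhere. By (2) and (3), the restriction of $\nu_\uu$ to the set where this limit is positive is carried by countably many $C^1$ curves. Hence that restriction is zero.
\end{proof}

The density conditions in \eqref{A} and (A$^*$) pass to smaller measures, and by Fact \ref{f:gmt}(2) to finite sums. So each of them holds for $\nu_\uu$ if and only if it holds for $\sigma_\uu$, and each is inherited by $\nu_n$.

On a $C^1$ curve, the points with a horizontal or a vertical tangent project to a null set on one of the axes, by Sard's lemma. They are therefore $\sigma$-null. Near any other point, the curve is part of the graph of a $C^1$ diffeomorphism of $\T$. Consequently
\begin{equation}\label{e:graphs}
 \sigma_\rr(da,db)=\sum_{i\ge1}k^{(i)}(a)\,da\,\delta_{\phi^{(i)}(a)}(db)
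\end{equation}
with $C^1$ diffeomorphisms $\phi^{(i)}$ and $0\le k^{(i)}\le h$. On the $i$-th summand $c(a,b)=(\phi^{(i)})'(a)$. This is consistent, since two $C^1$ curves have only countably many transversal intersections.

We turn to the matrices. Write $H=H_N$, $P_x:=u_xu_x^*$, and
\[
 D_N(t):=\frac1N\sum_{j=1}^N\ee(jt),\qquad D(s):=\int_0^1\ee(st)\,dt .
\]
Then $u_b^*u_a=D_N(a-b)$, $N\int_\T P_x\,dx=I$, and $D_N(s/N)\to D(s)$ locally uniformly. Also,
\[
 |D_N(t)|\le w(t):=\min\{1,(N|t|)^{-1}\}.
\]
Let $\tilde\sigma$ be obtained from $\nu$ in the way $\sigma$ was obtained from $\nu^\circ$. Then
\begin{equation}\label{e:cov}
 \E(H\otimes H)=N\int u_au_b^*\otimes\bigl(u_bu_a^*+u_{-a}u_{-b}^*\bigr)\,\tilde\sigma(da,db).
\end{equation}
Indeed, with $S(j,k):=R(j,k)+R(k,j)$, both sides give
\[
 \E\bigl(H(j,k)H(j',k')\bigr)=N^{-1}\bigl[S(j-j',k-k')+S(j-k',k-j')\bigr].
\]
Put $\Gamma:=N\int P_a\,\tilde\sigma(da,db)$. This is a real non-negative definite matrix of trace $2N\nu(\T^2)$. By \eqref{e:cov} and the Cauchy--Schwarz inequality,
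\begin{equation}\label{e:H2}
 \E H^2\le2\Gamma .
\end{equation}

\begin{fact}\label{f:khin}
A mean zero Gaussian real symmetric matrix $H$ satisfies
\[
 \E\Tr H^{2m}\le(2m-1)!!\,\Tr\bigl[(\E H^2)^m\bigr],\qquad \|\E H^{2m}\|\le(2m-1)!!\,\|\E H^2\|^m .
\]
\end{fact}

The first inequality is due to Buchholz \cite{Buchholz}. For the second, write $H=\sum_ig_iB_i$ with i.i.d.\ standard normal $g_i$. Each Wick pairing is a product of $m$ copies of the block column $(B_i)_i$ and $m$ copies of its adjoint, tensored with identities, and each factor has norm $\|\E H^2\|^{1/2}$.

Let $d(\mu,\mu')$ be the supremum of $|\int\varphi\,d(\mu-\mu')|$ over $\varphi\in C^1_c(\R)$ with $\|\varphi'\|_1\le1$ and $\|\varphi'\|_\infty\le1$. It metrizes weak convergence of probability measures. The rank and Hoffman--Wielandt inequalities \cite[Appendix A]{BS} give
\begin{equation}\label{e:pert}
 d(\esd(B),\esd(B'))\le\min\bigl\{N^{-1}\rank(B-B'),\ N^{-1/2}\|B-B'\|_2\bigr\}
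\end{equation}
for Hermitian $B,B'$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

Let $\bar\mu_N[\rho]$ be the expected ESD when the spectral measure is $\rho$, and let $\bar\mu_N:=\bar\mu_N[\nu]$. By \eqref{e:H2}, $\bar\mu_N$ has second moment at most $4\nu(\T^2)$, so $(\bar\mu_N)$ is tight. Adding spectral measures corresponds to adding independent processes. Hence, for even measures $\rho,\rho'$,
\begin{equation}\label{e:small}
 d(\bar\mu_N[\rho+\rho'],\bar\mu_N[\rho])\le2\rho'(\T^2)^{1/2}.
\end{equation}

\begin{lemma}\label{l:red}
For every $\nu$, $d(\mu_N,\bar\mu_N)\to0$ almost surely, and $d(\bar\mu_N,\bar\mu_N[\nu^\circ])\to0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $\Gamma$ on $[0,\sqrt N]$. Then $\rank(H-\Pi H\Pi)=O(\sqrt N)$. For real symmetric $B$, \eqref{e:cov} gives
\[
 \Var\Tr(B\Pi H\Pi)=2N\int|u_b^*\Pi B\Pi u_a|^2\,d\tilde\sigma\le2\Tr(B\Pi\Gamma\Pi B)\le2\sqrt N\|B\|_2^2 .
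\]
By Gaussian concentration, for $\varphi$ as in the definition of $d$, the variable $\int\varphi\,d\esd(\Pi H\Pi)$ deviates from its mean by more than $\vep$ with probability at most $2\exp(-\vep^2\sqrt N/4)$. The first claim follows from the Borel--Cantelli lemma for a countable dense family of $\varphi$, together with \eqref{e:pert} and tightness.

The measure $\nu_\sing$ is the sum of an even measure on $Z\times\T$ and one on $\T\times Z$, and transposing a process does not change its matrix. By \eqref{e:small} and inner regularity, it is enough to show that an even component $\rho$ carried by $F\times\T$, with $F=-F$ compact and null, can be deleted at a cost $o(1)$. This component contributes $Y+Y^*$ to $H$, where $\E YY^*=N\int P_x\,\rho(dx,dy)$.

Fix $\delta>0$. The vectors $u_{j/N}$, $1\le j\le N$, form an orthonormal basis. Let $\Pi'$ project on the span of those with $j/N$ within $\delta$ of $F$. For $x\in F$ we have $\|(I-\Pi')u_x\|^2\le1/(N\delta^2)$, so $N^{-1}\E\|(I-\Pi')Y\|_2^2\to0$. For large $N$, $N^{-1}\rank(\Pi'Y)$ is at most the measure of the $2\delta$-neighbourhood of $F$. Apply \eqref{e:pert} and let $\delta\downarrow0$.
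\end{proof}

From here until the end of Lemma \ref{l:irr}, we assume that $\nu=\nu^\circ$ and $h\le\Lambda<\infty$. We study
\begin{equation}\label{e:mixed}
 \E\prod_{i=1}^qu_{y_i}^*H^{n_i}u_{y_i'},\qquad n_i\ge1,\quad n_1+\dots+n_q=2m .
\end{equation}
Each \emph{endpoint} $y_i$, $y'_i$ has the form $x+s/N$ with its own fixed $x\in\T$ and $s\in\R$; we call $x$ its \emph{base}. The positions $1,\dots,2m$ are divided into $q$ consecutive \emph{strings}, of lengths $n_1,\dots,n_q$.

By Wick's formula and \eqref{e:cov}, the quantity \eqref{e:mixed} is a sum over diagrams, in which position $j$ holds the matrix $u_{a_j}u_{b_j}^*$. For a pair $(l,r)$, the point $p_l=(a_l,b_l)$ is integrated against $N\sigma$, and
\[
 (a_r,b_r)=(b_l,a_l)\ \text{ if it is straight},\qquad (a_r,b_r)=(-a_l,-b_l)\ \text{ if it is twisted}.
\]
A string with positions $j,\dots,k$ and endpoints $y,y'$ has the \emph{gaps}
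\[
 a_j-y,\quad a_{j+1}-b_j,\quad\dots,\quad a_k-b_{k-1},\quad y'-b_k .
\]
A \emph{term} is a diagram together with a measure $\sigma_l\le\sigma$ for each pair $(l,r)$. We say that the pair \emph{carries} $\sigma_l$. The value of the term is
\[
 T_N:=N^m\int\prod_{\text{gaps }g}D_N(g)\prod_{(l,r)}\sigma_l(dp_l).
\]
Thus \eqref{e:mixed} is the sum of the terms in which all pairs carry $\sigma$. A pair is a \emph{bridge} if it is straight, lies in one string, and is crossed by no other pair. For $L\ge1$ put
\[
 M_N^L:=N^m\int\mathbf 1\bigl(|g|\le L/N\text{ for all gaps }g\bigr)\prod_{(l,r)}\sigma_l(dp_l).
\]
Below, $C$ depends only on $m$ and $\Lambda$. The constant $C_L$ may also depend on $L$ and on the shifts $s$.

\begin{lemma}\label{l:bounds}
\begin{enumerate}
\item If $D_N$ is replaced by $|D_N|$ in $T_N$, the result is at most $C$, and the region where some $|g|>L/N$ contributes at most $CL^{-1/2}$. In particular, $|T_N|\le CL^{-1/2}+M_N^L$.
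\item To each $\rho\le\sigma$ one can attach a function $\rho^*\ge0$ on $\T$, increasing in $\rho$ and with $\|\rho^*\|_{L^2}\le C\rho(\T^2)^{1/2}$, such that for every pair $(l,r)$,
\[
 M_N^L\le C_L\sum_{\text{bases }x}\sigma_l^*(x).
\]
In particular, $\rho_n\downarrow0$ implies $\rho_n^*\downarrow0$ almost everywhere.
\item If $(l,r)$ is not a bridge, then $M_N^L\le C_LN\sup_Q\sigma_l(Q)$, the supremum being over squares of side $2L/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Split the domain according to which gap $g_0$ is the largest in each string. With $\eta:=1/(4m)$, the gaps of that string satisfy
\[
 \prod_gw(g)\le w(g_0)^{1/2}\prod_{g\ne g_0}w(g)^{1+\eta}.
\]
Walk along each string from its two ends towards $g_0$, and list the pairs as they are first met. The gap through which a pair is first met involves one of its coordinates, together with an endpoint or a coordinate of an earlier pair. Keep the factors $w^{1+\eta}$ of these $m$ gaps, bound the others by one, and integrate the pairs in reverse order. Each integration gives at most $\Lambda N\int_\T w^{1+\eta}\le C$. If some gap exceeds $L/N$, then one of the factors $w(g_0)^{1/2}$ is at most $L^{-1/2}$.

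(2) Let $\mathcal M$ be the centred Hardy--Littlewood maximal operator on $\T$. Put $K\psi(a):=\int K(a,db)\psi(b)$ and $\mathcal S\psi:=\mathcal M(\Lambda\psi+K\psi)$. Both marginals of $\sigma$ have density at most $\Lambda$, so $K$ is bounded on $L^2$, and hence so is $\mathcal S$. Moreover $\mathcal S$ preserves even functions. Let $h_\rho$ be the density of the first marginal of $\rho$ plus its reflection, and set
\[
 \rho^*:=\sum_{j=0}^{m-1}\mathcal S^j\mathcal Mh_\rho .
\]
The $L^2$ bound follows from $h_\rho\le2\Lambda$ and $\int h_\rho=2\rho(\T^2)$.

In $M_N^L$, keep only the constraints on the gaps just before the left elements of pairs. Each ties some $a_{l'}$ to an endpoint or, up to sign, to a coordinate of an earlier pair, which we call its parent. Integrate the pairs from right to left. The pair $(l,r)$ gives at most $2L\mathcal Mh_{\sigma_l}$, evaluated at a coordinate of its parent. Each of its ancestors turns an even function $\psi$ into at most $2L\mathcal S\psi$. Every other pair gives at most $2L\Lambda$. The chain of ancestors ends at an endpoint $x+s/N$, which can be replaced by $x$ if $L$ is increased by $|s|$.

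(3) Suppose that all gaps are at most $L/N$. We claim that the other $m-1$ pairs can be listed so that each has a coordinate within $2L/N$, up to sign, of an endpoint or of a coordinate of an earlier pair. Deleting the positions $l$ and $r$ cuts the strings into runs. List the pairs met in walking along the runs that start at an endpoint. This covers everything, unless $l$ and $r$ are in one string and enclose a non-empty run. If $(l,r)$ is crossed, that run contains a position of a listed pair, and we walk from there in both directions. Otherwise $(l,r)$ is twisted. Then $-b_{r-1}$ is within $L/N$ of $a_l$, hence within $2L/N$ of the frequency preceding $a_l$, and we walk leftwards from $r-1$. This proves the claim.

Given the other pairs, $a_l$ is confined to an arc of length $2L/N$ by the gap before it. So is $b_l$, by the gap after it, unless $r=l+1$ lies in the same string. In that case the pair is twisted, and $b_l=-b_r$ is confined by the gap after $b_r$. Integrate $p_l$ first, and then the other pairs in reverse order.
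\end{proof}

Now substitute $\sigma=\sigma_\rr+\sigma_\uu$ in each pair. Call a resulting term \emph{regular} if all its pairs carrying $\sigma_\uu$ are bridges, and \emph{irregular} otherwise. When there is one string and both endpoints equal $x$, we write $T_N(x)$. By condition (iii), the corresponding substitution $K=K_\rr+K_\uu$ splits $\beta_{2m}(x)$ into parts indexed by the regular terms with one string.

\begin{prop}\label{p:reg}
There is a null set $A\subset\T$ such that every regular term converges when all bases lie outside $A$. For almost every $x$, the limit of $T_N(x)$ is the corresponding part of $\beta_{2m}(x)$.
\end{prop}

\begin{proof}
Let $\rho_n$ be the tail of the series \eqref{e:graphs} after $n$ summands. By Lemma \ref{l:bounds}(1) and (2), discarding it changes $T_N$ by at most $CL^{-1/2}+C_L\sum_x\rho_n^*(x)$, uniformly in $N$. For bases outside a null set, this is made arbitrarily small by choosing first $L$ and then $n$. In \eqref{e:beta}, monotone convergence applies. So it suffices to treat terms in which each pair is either a bridge carrying $\sigma_\uu$, or carries a single summand $k_l(a)\,da\,\delta_{\phi_l(a)}(db)$. There are countably many such terms, so the null set may depend on the term, provided it does not depend on the shifts. We use induction on $m$.

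\emph{Step 1: removing $\sigma_\uu$.} Call a pair or a gap \emph{outer} if it does not lie strictly inside a pair carrying $\sigma_\uu$. Let $(l,r)$ be an outer pair carrying $\sigma_\uu$. Integrating the pairs inside it gives a term $T'_N(b_l)$ of lower order, with $T'_N=1$ if $r=l+1$. The variable $b_l=a_r$ occurs in no outer gap. Integrating it gives
\[
 k_{l,N}(a_l):=\int K_\uu(a_l,db)\,T'_N(b).
\]
These functions are uniformly bounded by Lemma \ref{l:bounds}(1). By the induction hypothesis and the absolute continuity of the marginals, they converge almost everywhere to a function $k_l$. For the remaining outer pairs put $k_{l,N}:=k_l$. If there are $m'$ outer pairs, then
\begin{equation}\label{e:outer}
 T_N=N^{m'}\int\prod_{g\text{ outer}}D_N(g)\prod_{(l,r)\text{ outer}}k_{l,N}(a_l)\,da_l .
\end{equation}
Each frequency in an outer gap is now an endpoint, or $\pm a_l$, or $\pm\phi_l(a_l)$.

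Let $\omega_n:=\max_l\sup_{N\ge n}|k_{l,N}-k_l|$. Almost every $a$ is a Lebesgue point of all $k_l$ and all $\omega_n$, and satisfies $\omega_n(a)\to0$. At such a point,
\begin{equation}\label{e:leb}
 k_{l,N}(a+\alpha/N)\to k_l(a)\quad\text{in }L^1_{\rm loc}(d\alpha).
\end{equation}
Let $A$ be the orbit of the remaining points under the countable group generated by the $\phi_l$ and $a\mapsto-a$. It is a null set.

\emph{Step 2: convergence.} Let the bases lie outside $A$. Define points $\bar a_l$ for the outer pairs, from left to right, by replacing the endpoints with their bases and setting the gap before $a_l$ equal to zero. Each $\bar a_l$ lies in the orbit of a base, so \eqref{e:leb} holds there.

Take a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and multiply each $D_N(g)$ in \eqref{e:outer} by $\chi(N|g|/L)$. This changes $T_N$ by at most $CL^{-1/2}$. Substitute $a_l=\bar a_l+\alpha_l/N$. Since the $\phi_l$ are Lipschitz, the cutoffs confine $\alpha$ to a bounded set independent of $N$. Since they are $C^1$, on this set we have, uniformly,
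\[
 g=\bar g+N^{-1}\bigl(g'(\alpha)+o(1)\bigr),
\]
with $\bar g\in\T$ constant and $g'$ affine. If some $\bar g\ne0$, the modified integral vanishes for large $N$. Otherwise, by \eqref{e:leb}, it tends to
\begin{equation}\label{e:lim}
 \prod_lk_l(\bar a_l)\int_{\R^{m'}}\prod_g\chi\bigl(|g'(\alpha)|/L\bigr)D(g'(\alpha))\,d\alpha .
\end{equation}
As $L$ is arbitrary, $T_N$ converges. If all $\bar g$ vanish and $\prod_lk_l(\bar a_l)\ne0$, the same computation with absolute values and Lemma \ref{l:bounds}(1) show that $\prod_gD(g'(\alpha))$ is integrable. The limit of $T_N$ is then \eqref{e:lim} without the cutoffs.

\emph{Step 3: the limit of $T_N(x)$.} In the notation of \eqref{e:beta}, $x_0=x$ and $\bar a_l=x_{l-1}$. The equations $\bar g=0$ are condition (i), and condition (ii) for the outer pairs on graphs. For a pair carrying $\sigma_\uu$, condition (ii) is condition (i) for the diagram inside it.

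Number the gaps $0,\dots,2m$, and write the factor $D$ of the $j$-th gap as an integral over $t_j\in[0,1]$. Collecting the coefficient of each $\alpha_l$ gives
\[
 \prod_{g\text{ outer}}D(g'(\alpha))=\int\ee\Bigl(\sum_l\alpha_lF_l(t)\Bigr)\,dt ,
\]
where $F_l$ is the left side of \eqref{e:lin} minus the right side. Here $c_l=\phi_l'(x_{l-1})$ for a pair on a graph, and $c_l=0$ for a pair carrying $\sigma_\uu$.

The product is thus the Fourier transform of the law of $F(t)$, for $t$ uniform on the unit cube. Solving $F(t)=z$ for the unknowns $t_{l-1}$ is a triangular change of variables with Jacobian one. So this law has a density, whose value at $z$ is the volume of the set of free variables for which the solved ones lie in $[0,1]$. The linear part of each solved variable has coefficients summing to one, and so is non-zero. Hence the density is continuous. By Fourier inversion, the integral over $\alpha$ is its value at $z=0$, which is the volume defined by the outer equations.

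Finally, if $(l,r)$ carries $\sigma_\uu$, then $t_l,\dots,t_{r-1}$ occur only in the equations of the pairs inside it, and these equations contain no other unknowns. Hence $V_\pi(c)$ is the product of the outer volume and the volumes of the inner diagrams. The latter are accounted for in $k_l$ by the induction hypothesis. This identifies the limit.
\end{proof}

\begin{lemma}\label{l:irr}
Consider an irregular term. Under \eqref{A}, $\int_\T|T_N(x)|\,dx\to0$. Under {\rm(A$^*$)}, $T_N\to0$ for any number of strings, whenever the bases lie outside a fixed null set.
\end{lemma}

\begin{proof}
Take a pair that carries $\sigma_\uu$ and is not a bridge. Fix $L$ and $\vep$, and let
\[
 G_N:=\{p:\sigma_\uu(B(p,3L/N))\le\vep/N\}.
\]
Every square $Q$ of side $2L/N$ has $\sigma_\uu(Q\cap G_N)\le\vep/N$. Let $G\subset G_N$ be a Borel set and let $\rho$ be the restriction of $\sigma_\uu$ to $G^c$. Splitting the measure of the chosen pair over $G$ and $G^c$, we get from Lemma \ref{l:bounds} that
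\[
 |T_N|\le CL^{-1/2}+C_L\vep+C_L\sum_x\rho^*(x).
\]
Under \eqref{A}, take $G=G_N$. Then $\|\rho^*\|_{L^2}\to0$ as $N\to\infty$. Under (A$^*$), take $G=\bigcap_{N'\ge n}G_{N'}$ for $N\ge n$. Then $\rho^*\downarrow0$ almost everywhere as $n\to\infty$. In both cases, finish by letting $\vep\to0$ and then $L\to\infty$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $\nu=\nu^\circ$ and $h\le\Lambda$. By Proposition \ref{p:reg}, Lemma \ref{l:irr} and bounded convergence,
\begin{equation}\label{e:momconv}
 \int\lambda^{2m}\,d\bar\mu_N=\int_\T\E\bigl(u_x^*H^{2m}u_x\bigr)\,dx\to\beta_{2m}.
\end{equation}
The odd moments vanish, and $\beta_{2m}\le(2m-1)!!\,(2\Lambda)^m$. By Carleman's criterion, $\bar\mu_N$ converges to the unique law with these moments.

For general $\nu$, this applies to each $\nu_n$. By Lemma \ref{l:red} and \eqref{e:small}, every limit point $\mu$ of the tight sequence $(\bar\mu_N)$ satisfies
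\[
 d(\mu,\mu_{\nu_n})\le2\bigl[(\nu^\circ-\nu_n)(\T^2)\bigr]^{1/2}\to0 .
\]
So there is only one limit point, $\mu_\nu=\lim_n\mu_{\nu_n}$. By Lemma \ref{l:red}, $\mu_N\to\mu_\nu$ almost surely.

By monotone convergence in \eqref{e:beta}, the $(2m)$-th moment of $\mu_{\nu_n}$ increases to $\beta_{2m}$. Fatou's lemma gives ``$\le$'' in \eqref{e:mom}. For the converse, let $\varphi$ be convex and Lipschitz. The map $B\mapsto\Tr\varphi(B)$ is convex, and the matrix for $\nu$ is the matrix for $\nu_n$ plus an independent one of mean zero. By Jensen's inequality, $\int\varphi\,d\bar\mu_N[\nu_n]\le\int\varphi\,d\bar\mu_N$. Second moments are bounded, so we may let $N\to\infty$. Now let $\varphi$ increase to $\lambda^{2m}$, and then let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}]
By Lemma \ref{l:red}, almost surely $(\mu_N)$ is tight and has the same limit points as $(\bar\mu_N[\nu^\circ])$. By \eqref{e:cov}, the second moment of the latter is
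\[
 \int\bigl(1+|D_N(a+b)|^2\bigr)\,d\sigma\to\sigma(\T^2)+\sigma(\{a+b=0\}),
\]
which is the stated value. It passes to the limit points because $\lambda^2$ is uniformly integrable. Indeed, for $\psi(\lambda):=(|\lambda|-t)_+$, the Hoffman--Wielandt inequality gives
\[
 \|\psi\|_{L^2(\bar\mu_N[\nu^\circ])}\le\|\psi\|_{L^2(\bar\mu_N[\nu_n])}+2\bigl[(\nu^\circ-\nu_n)(\T^2)\bigr]^{1/2},
\]
and the fourth moment of $\bar\mu_N[\nu_n]$ is bounded in $N$ by Fact \ref{f:khin}.

The condition on $\nu_{cs}$ says that $\nu^\circ=\nu_{ac}$. If it holds, Theorem \ref{t:main} gives $\mu_N\to\mu_f$. If it fails, every limit point has second moment larger than $2\nu_{ac}(\T^2)$, which is that of $\mu_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:supp}]
We claim that
\begin{equation}\label{e:two}
 \int_\T h^m\le\beta_{2m}\le2^m(2m-1)!!\int_\T h^m .
\end{equation}
The left side is the contribution of the straight diagram $(1,2),(3,4),\dots$. For the upper bound we may replace $\nu$ by $\nu_n$. Then $\Gamma=N\int P_xh(x)\,dx$, and Jensen's inequality, applied to each eigenvalue, gives $\Tr\Gamma^m\le N\int h^m$. Now use \eqref{e:H2}, Fact \ref{f:khin} and \eqref{e:momconv}. This proves \eqref{e:two} and the first assertion. It also shows that compact support forces $h\in L^\infty$. If $h\in L^\infty$ and $\nu_\rr=0$, then $\beta_{2m}\le(4\|h\|_\infty)^m$ by Remark \ref{r:nc}, so the support is compact.

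Finally, let $\nu_\rr\ne0$. We may again replace $\nu$ by $\nu_n$ with $n$ large. Take a non-zero summand $k(a)\,da\,\delta_{\phi(a)}$ of \eqref{e:graphs} and a Lebesgue point $x$ of $k$ with $k(x)>0$. Put $y:=\phi(x)$ and $\zeta:=u_x^*Hu_y$. By \eqref{e:cov},
\begin{align*}
 \E|\zeta|^2={}&N\int|D_N(a-x)D_N(b-y)|^2\,d\sigma\\
 &+N\int D_N(a-x)D_N(-a-y)D_N(y-b)D_N(x+b)\,d\sigma .
\end{align*}
The second term is non-negative if $y=-x$, and is $O(1/N)$ otherwise. The first has lower limit at least $k(x)\int|D(s)D(\phi'(x)s)|^2\,ds>0$. Hence, for some $\vep>0$, we have $\liminf_N\E|\zeta|^2>2\vep$ for a set of $x$ of measure at least $\vep$. The real and imaginary parts of $\zeta$ are Gaussian, and $u_x^*H^{2m}u_x\ge\|Hu_x\|^{2m}\ge|\zeta|^{2m}$. Fatou's lemma in \eqref{e:momconv} gives $\beta_{2m}\ge\vep^{m+1}(2m-1)!!$ for all $m$. So the support is unbounded.
\end{proof}

\subsection{Proofs of Theorems \ref{t:generic} and \ref{t:iff}}

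In this subsection $\nu=\nu^\circ$ and $h\le\Lambda$. By \eqref{e:H2} and Fact \ref{f:khin},
\begin{equation}\label{e:subg}
 \|\E H^{2m}\|\le(2m-1)!!\,(2\Lambda)^m .
\end{equation}
Thus weak convergence of $\bar\mu_N$ along a subsequence implies convergence of all moments.

\begin{proof}[Proof of Theorem \ref{t:generic}]
The sixth moment $b_N(\nu)$ of $\bar\mu_N$ is a polynomial in finitely many covariances, so it is continuous on $\mathcal U$. We exhibit two dense families on which it has separated limits. The second is the classical approximation of doubly stochastic measures by invertible maps; compare \cite{Brown}.

Fix $\nu\in\mathcal U$ and an even $n$, and let $I_i:=((i-1)/n,i/n)$, $1\le i\le n$. Spreading the mass of each cell $I_i\times I_j$ uniformly over that cell gives an absolutely continuous $\nu'\in\mathcal U$. Since $h=2$, Remark \ref{r:nc} and \eqref{e:momconv} give $b_N(\nu')\to5\cdot2^3=40$.

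Next, cut each $I_i$ into arcs $I_{ij}$, and each $I_j$ into arcs $J_{ij}$, both of length $\nu(I_i\times I_j)$. Negation permutes the $I_i$ without fixed points, so this can be done compatibly with negation. Let $\psi$ translate each $I_{ij}$ onto $J_{ij}$. Up to finitely many points, $\psi$ is an odd measure preserving bijection. Hence the image $\nu''$ of Lebesgue measure under $x\mapsto(x,\psi(x))$ belongs to $\mathcal U$. For this measure $\nu''_\uu=0$, $c=-1$, and $K(x,\cdot)=\delta_{\phi(x)}+\delta_{\phi^{-1}(x)}$ with $\phi:=-\psi$. The straight non-crossing diagrams again contribute $40$ to $\beta_6$. For the straight diagram $(1,4),(2,5),(3,6)$, the outcome that alternates between $x$ and $\phi(x)$ is admissible. Therefore $\lim_Nb_N(\nu'')\ge40+V$, where $V>0$ is the volume of this diagram with all slopes $-1$, an absolute constant.

Both $\nu'$ and $\nu''$ give each cell the same mass as $\nu$, so both tend to $\nu$ as $n\to\infty$. Hence, for every $n$, the open sets
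\[
 \bigcup_{N\ge n}\{b_N<40+V/3\}\qquad\text{and}\qquad\bigcup_{N\ge n}\{b_N>40+2V/3\}
\]
are dense in $\mathcal U$. By Baire's theorem, the intersection of all of them is a dense $G_\delta$. For $\nu$ in this set, $(\bar\mu_N)$ has two limit points with different sixth moments. Lemma \ref{l:red} completes the proof.
\end{proof}

For the first part of Theorem \ref{t:iff}, we show that the irregular terms in the sixth moment cannot cancel one another.

\begin{lemma}\label{l:pos}
Every irregular term of order $3$ satisfies $\liminf_N\operatorname{Re}\int_\T T_N(x)\,dx\ge0$.
\end{lemma}

\begin{proof}
We have
\[
 \int_\T T_N(x)\,dx=N^2\int\Tr\Bigl(\prod_{j=1}^6u_{a_j}u_{b_j}^*\Bigr)\prod_{(l,r)}\sigma_l(dp_l).
\]
Each of the six coordinates $z$ enters once through $u_z$ and once through $\bar u_z$. Since $P_z^{T}=P_{-z}$, the trace splits into factors $\Tr(P_{z_1}\cdots P_{z_k})$, where the $z_i$ are coordinates with signs and every coordinate is used once. These factors are real, because $D_N(t)$ is a real multiple of $\ee((N+1)t/2)$. They are non-negative if $k\le2$.

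Form a graph with these factors as vertices and the three pairs as edges. The positions $1,\dots,6$ describe a closed walk that uses every edge twice. A cut edge is traversed once in each direction and separates the walk, so it is a bridge in our sense. Hence some edge carrying $\sigma_\uu$ lies on a cycle.

If all gaps are at most $L/N$, then the $z_i$ in any one factor are within $7L/N$ of each other. Suppose that this forces some $p_l$ to lie within $O(L/N)$ of a closed $\sigma_l$-null set. Then the term is $o(1)$, by Lemma \ref{l:bounds}(1) and by Lemma \ref{l:bounds}(2) applied to the restriction of $\sigma_l$ to that neighbourhood. This disposes of a loop carrying $\sigma_\uu$, since $\sigma_\uu(\{a=\pm b\})=0$. It also disposes of an edge carrying $\sigma_\uu$ parallel to one carrying $\sigma_\rr$, once \eqref{e:graphs} is truncated as in Proposition \ref{p:reg}. Three cases remain.

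\emph{A triangle.} All factors have $k=2$, and the term is non-negative.

\emph{Three parallel edges carrying $\sigma_\uu$.} Define the non-negative definite matrices
\[
 C_\pm:=\int P_a\otimes P_{\pm b}\,\sigma_\uu(da,db).
\]
A factor with $k=3$ is real, and so does not depend on the order of its projections. By the symmetries of $\sigma_\uu$, the term is $N^2$ times the trace of a product of three matrices from $\{C_+,C_-\}$. Two of them coincide, so the trace is non-negative.

\emph{Two parallel edges carrying $\sigma_\uu$, and a pendant edge or a loop.} In the case of a loop, the principle above lets us restrict its measure to one of the lines $b=\pm a$. The loop then inserts $P_z$ and $P_{\pm z}$ in a factor, with $z$ integrated against a bounded density. Opposite signs force $|2z|\le7L/N$ and give $o(1)$. If the signs agree and the two copies of $P_z$ are not adjacent, the factor is $\Tr(P_aP_zP_{a'}P_z)\ge0$, and the term is non-negative. If they are adjacent, they merge into one. In that case, and also for a pendant edge, the term has the form
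\[
 N\iint(u_a^*u_{a'})(u_{a'}^*\Gamma'u_a)\,|D_N(b\pm b')|^2\,\sigma_\uu(da,db)\,\sigma_\uu(da',db'),
\]
where $\Gamma':=N\int P_z\kappa(z)\,dz$ and $0\le\kappa\le\Lambda$. Replacing $\Gamma'u_a$ by $\kappa(a)u_a$ makes the integrand non-negative, and changes the term by at most $\Lambda^2\int\|\Gamma'u_a-\kappa(a)u_a\|\,da$. This tends to zero, because
\[
 \|\Gamma'u_a-\kappa(a)u_a\|^2\le\int|\kappa(z)-\kappa(a)|^2\,N|D_N(z-a)|^2\,dz
\]
by Bessel's inequality, and $N|D_N|^2$ is the Fej\'er kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}(1)]
Sufficiency is part of Theorem \ref{t:main}. Conversely, suppose that the convergence holds. Then the sixth moment of $\bar\mu_N$ tends to $\beta_6$. Proposition \ref{p:reg} does not use \eqref{A}, so the regular terms alone tend to $\beta_6$. By Lemma \ref{l:pos}, the real part of every irregular term, integrated over $x$, tends to zero. The straight diagram $(1,4),(2,5),(3,6)$ with all pairs carrying $\sigma_\uu$ gives $N^2\Tr C_+^3$. Since $\Tr C_+=\sigma_\uu(\T^2)$, we conclude that
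\[
 N\iint|D_N(a-a')D_N(b-b')|^2\,d\sigma_\uu\,d\sigma_\uu=N\Tr C_+^2\le\bigl(N^2\Tr C_+^3\cdot\Tr C_+\bigr)^{1/2}\to0 .
\]
As $|D_N(t)|\ge2/\pi$ for $|t|\le1/(2N)$, it follows that $N\int\sigma_\uu(B(p,1/(2N)))\,\sigma_\uu(dp)\to0$. This implies \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}(2)]
By Proposition \ref{p:geom}, (b) is the same as (A$^*$).

Assume (A$^*$). By Proposition \ref{p:reg} and Lemma \ref{l:irr}, all the quantities \eqref{e:mixed} converge when the bases avoid a null set $A$. Let $v$ be a wave packet with frequencies outside $A$. The total mass $\|v\|^2$ converges, and expectations of odd total degree vanish. So, for each $q$, all moments of the measure $\E(\mu_{N,v}^{\otimes q})$ on $\R^q$ converge. By \eqref{e:subg} these measures have uniformly Gaussian tails, and therefore converge weakly. Hence, for every bounded continuous $\varphi$, all moments of the bounded variable $\int\varphi\,d\mu_{N,v}$ converge. Together with the tightness of $\E\mu_{N,v}$, this proves (a).

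Now assume (a). By \eqref{e:subg}, $\E\int\lambda^2\,d\mu_{N,v}$ is bounded. So $v^*Hv=\int\lambda\,d\mu_{N,v}$ converges in distribution whenever the frequencies of $v$ avoid $A$. It is a centred Gaussian variable, and hence its variance converges. By \eqref{e:cov}, this variance is
\[
 \mathcal V(v)=N\int\Bigl[|v^*u_a|^2|v^*u_b|^2+(v^*u_a)(v^*u_{-a})(u_b^*v)(u_{-b}^*v)\Bigr]d\sigma .
\]
For $\sigma_\uu$-almost every $p=(x,y)$, we have $x,y\notin A$ and the four points $\pm x,\pm y$ are distinct. Fix such a $p$ and $s,t\in\R$. Let $v_1:=u_{x+s/N}$ and $v_2:=u_{y+t/N}$. Uniformly in $a$, the products $|v_1^*u_a||v_2^*u_a|$ and $|v_i^*u_a||v_j^*u_{-a}|$ are $O(1/N)$. Also $N\int|v_i^*u_a|^2\,d\sigma\le\Lambda$. Therefore $\frac12[\mathcal V(v_1+v_2)-\mathcal V(v_1)-\mathcal V(v_2)]$ differs by $O(1/N)$ from
\begin{equation}\label{e:fejer}
 N\int|D_N(a-x-s/N)|^2\,|D_N(b-y-t/N)|^2\,\sigma(da,db),
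\end{equation}
and so \eqref{e:fejer} converges for all $s,t$.

For a measure $\tau$ on $\R^2$ and $\lambda>0$, let $\mathcal R_\lambda\tau$ be $\lambda$ times the image of $\tau$ under $z\mapsto\lambda z$. Regard $\sigma$, translated by $-p$, as a measure $\tau_1$ on $[-\frac12,\frac12)^2$, and put $\tau_\lambda:=\mathcal R_\lambda\tau_1$. The marginals of every $\tau_\lambda$ have densities at most $\Lambda$, so this family is vaguely precompact. Let $\mathcal T$ be its set of limit points as $\lambda\to\infty$. Then $\mathcal T$ is invariant under all $\mathcal R_\lambda$. Each of its elements is a limit along integers, since $\lambda/\lfloor\lambda\rfloor\to1$.

Let $\Phi(s,t):=|D(s)D(t)|^2$, a probability density on $\R^2$. If $\tau_N\to\tau$ along a subsequence, then \eqref{e:fejer} tends to $(\Phi*\tau)(s,t)$ along it; the tails are controlled by $|D_N|\le w$ and the bound on the marginals. Hence $\Phi*\tau=\Phi*\tau'$ for all $\tau,\tau'\in\mathcal T$. Applying this to $\mathcal R_\lambda\tau$ and $\mathcal R_\lambda\tau'$ gives $\Phi_\lambda*\tau=\Phi_\lambda*\tau'$, where $\Phi_\lambda(z):=\lambda^2\Phi(\lambda z)$. For $\varphi\in C_c(\R^2)$, the functions $\varphi*\tau$ and $\varphi*\tau'$ are bounded and continuous. Convolving with $\varphi$ and letting $\lambda\to\infty$ shows that they are equal.

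Thus $\mathcal T$ consists of a single measure $\tau$, and $\mathcal R_\lambda\tau=\tau$ for all $\lambda$. In particular $\tau(B(0,\delta))$ is linear in $\delta$, so $\tau$ vanishes on the unit circle. It follows that
\[
 \lambda\,\sigma(B(p,1/\lambda))\to\tau(B(0,1))<\infty\qquad\text{as }\lambda\to\infty .
\]
This holds for $\sigma_\uu$-almost every $p$. By Fact \ref{f:gmt}(2), $\delta^{-1}\sigma_\uu(B(p,\delta))$ has a finite limit $\sigma_\uu$-almost everywhere. As in the proof of Proposition \ref{p:geom}, Fact \ref{f:gmt}(3) forces this limit to be zero. This is (A$^*$).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} O. Ajanki, L. Erd\H os and T. Kr\"uger, Local spectral statistics of Gaussian matrices with correlated entries, \emph{J. Stat. Phys.} 163 (2016).

\bibitem{AZ} G. W. Anderson and O. Zeitouni, A law of large numbers for finite-range dependent random matrices, \emph{Comm. Pure Appl. Math.} 61 (2008).

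\bibitem{BS} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem{BBvH} A. S. Bandeira, M. T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023).

\bibitem{BMP} M. Banna, F. Merlev\`ede and M. Peligrad, On the limiting spectral distribution for a large class of symmetric random matrices with correlated entries, \emph{Stochastic Process. Appl.} 125 (2015).

\bibitem{Brown} J. R. Brown, Approximation theorems for Markov operators, \emph{Pacific J. Math.} 16 (1966).

\bibitem{BDJ} W. Bryc, A. Dembo and T. Jiang, Spectral measure of large random Hankel, Markov and Toeplitz matrices, \emph{Ann. Probab.} 34 (2006).

\bibitem{Buchholz} A. Buchholz, Operator Khintchine inequality in non-commutative probability, \emph{Math. Ann.} 319 (2001).

\bibitem{CHS} A. Chakrabarty, R. S. Hazra and D. Sarkar, From random matrices to long range dependence, \emph{Random Matrices Theory Appl.} 5 (2016), 1650008; arXiv:1401.0780.

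\bibitem{EKS} L. Erd\H os, T. Kr\"uger and D. Schr\"oder, Random matrices with slow correlation decay, \emph{Forum Math. Sigma} 7 (2019).

\bibitem{FFM} N. Feldheim, O. Feldheim and S. Muirhead, Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin, arXiv:2605.20587.

\bibitem{FL} O. Friesen and M. L\"owe, A phase transition for the limiting spectral density of random matrices, \emph{Electron. J. Probab.} 18 (2013), no. 17.

\bibitem{HLN} W. Hachem, P. Loubaton and J. Najim, The empirical eigenvalue distribution of a Gram matrix: from independence to stationarity, \emph{Markov Process. Related Fields} 11 (2005).

\bibitem{HM} C. Hammond and S. J. Miller, Distribution of eigenvalues for the ensemble of real symmetric Toeplitz matrices, \emph{J. Theoret. Probab.} 18 (2005).

\bibitem{KP} A. Khorunzhy and L. Pastur, On the eigenvalue distribution of the deformed Wigner ensemble of random matrices, \emph{Adv. Soviet Math.} 19 (1994).

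\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{PP} C. Peligrad and M. Peligrad, The limiting spectral distribution in terms of spectral density, \emph{Random Matrices Theory Appl.} 5 (2016); arXiv:1601.04362.

\bibitem{Preiss} D. Preiss, Geometry of measures in $\R^n$: distribution, rectifiability, and densities, \emph{Ann. of Math.} 125 (1987).

\end{thebibliography}

\end{document}
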